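\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\cJ{\mathcal{J}}
\def\cY{\mathcal{Y}}
\def\cO{\mathcal{O}}
\title{Spectral positivity and the infra-red wall\\ in holographic QCD at arbitrary spin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hard-wall models of hadrons have been claimed to give a negative spectral
density in the vector channel. That effect is an artefact of the $i\epsilon$
prescription, but we show that a real violation sets in at higher spin. For an
operator of spin $J$ and twist $\tau$, a wall condition with $k$ derivatives is
compatible with the K\"all\'en--Lehmann representation only if
$\tau k\ge 2(J-1)$. This excludes the Dirichlet wall for every $J\ge2$ and every
bulk mass, and the Neumann wall for conserved currents with $J\ge3$. The bound is
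exact at twist two, and $J-O(\sqrt J\ln J)$ derivatives are needed at any fixed
twist. If the bulk is AdS down to a depth $z_m$, then whatever lies beyond,
positivity forces a state of spin above $J/2$ and mass below $5\tau/z_m$. For
conserved currents the optimal bound on the lightest spin-$J$ mass is
$1.59\,m_\rho$, for all $J$. A model of this kind with bounded twist cannot have
both positive spectral densities and a rising leading Regge trajectory.
\end{abstract}

Confinement has not been derived from QCD, and the AdS/CFT correspondence
\cite{adscft} is one of the few tools that give a calculable hadron spectrum. In
the bottom-up approach one assigns a five-dimensional field to each operator of
interest and cuts AdS space off with an infra-red (IR) wall
\cite{brodsky,sonetal}. The construction has been carried to higher spin with
Dirichlet \cite{brodsky} and Neumann \cite{katz,germani} conditions, and the
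masses found in \cite{katz} follow the data up to spin six.

Mahajan \cite{mahajan} asked whether the correlators of these models have
positive spectral densities. He concluded that the vector correlator does not,
blamed the wall, and suggested a smooth geometry as the cure. The closest firm
result known to us is that of Chacko, Graesser, Grojean and Pilo \cite{chacko}:
an IR mass term for the five-dimensional graviton turns the radion into a ghost.
Higher-derivative boundary conditions for higher spins have appeared in a
different geometry, the AdS waveguide \cite{gwak}. The growth of hard-wall masses
has been criticized on phenomenological grounds \cite{softwall}, and Berman and
Riva have recently excluded $m_J\propto J$ using crossing and positivity of planar
four-point amplitudes \cite{berman}.

In this Letter we study the two-point function for every integer spin and every
twist. We first show that the effect reported in \cite{mahajan} is spurious. We
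then derive exact sum rules that tie together the different spins created by one
operator. They give a lower bound on the number of derivatives in the wall
condition (Result 1), and upper bounds on masses that hold for any IR completion,
smooth or not (Result 2).

Let us describe the models. The metric is $ds^2=(dx_\mu dx^\mu-dz^2)/z^2$ for
$0<z<z_m$. We set $z_m=1$ except in the results. A free bulk field of spin
$J\ge1$ is dual to a hermitian, symmetric, traceless operator $\cO$ of dimension
$\Delta$. We write
\be
\tau=\Delta-J,\qquad \gamma=\tau-2\ge0,\qquad \nu=\Delta-2=J+\gamma .
\ee
Conserved currents have $\gamma=0$. The part of the field that is transverse and
traceless in four dimensions decouples from the rest. After a power of $z$ is
removed it obeys \cite{katz,dosch}
\be
\partial_z\big(z^{1-2\nu}\partial_z\psi\big)+q^2z^{1-2\nu}\psi=0 ,
\ee
with normalizable solution $\psi=q^{-\nu}z^\nu\cJ_\nu(qz)$. A \emph{wall of order
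$k$} is a non-trivial condition
\be
\sum_{2a+b\le k}C_{ab}\,q^{2a}\,\partial_z^b\psi\,\Big|_{z=z_m}=0
\label{wall}
\ee
with real constants $C_{ab}$. The Dirichlet wall has $k=0$. The Neumann wall, with
or without a boundary mass, has $k=1$. The conditions on the other components of
the field are left arbitrary.

Let $U(q^2)$ be the left side of (\ref{wall}) evaluated on the normalizable
solution. The spin-$J$ hadrons lie at its zeros. It is an entire function of $q$
of exponential type at most 1, and for large real $q$
\be
U(q^2)=O(q^{\,k-\nu-1/2}). \label{growth}
\ee

We need one more property of the bulk. The commutator of $\cO$ with itself is the
difference between the retarded and the advanced response to a boundary source.
The field equations propagate signals inside the light cones
$dt^2=d\mathbf{x}^2+dz^2$. A signal from the boundary therefore needs a time
$2z_m$ to reach $z_m$ and return, and until then the response is that of pure
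AdS:
\begin{quote}
(C) \emph{For $|x^0|<2z_m$, $\langle[\cO(x),\cO(0)]\rangle$ equals its conformal
value.}
\end{quote}
This holds equally if the wall is replaced by any causal, Poincar\'e-invariant
continuation of the model to $z>z_m$. All our bounds are for correlators with
property (C).

Consider first the vector current, with $J=1$, $\gamma=0$ and a Neumann wall. Its
poles come from $\cY_0(q)/\cJ_0(q)$. In \cite{mahajan} the shift
$q\to q+i\epsilon$ is made in the denominator only. Between the poles this gives
the first of the two expressions
\be
\mathrm{Im}\frac{\cY_0(q)}{\cJ_0(q+i\epsilon)}
\simeq\epsilon\,\frac{\cY_0\cJ_1}{\cJ_0^2},\qquad
\mathrm{Im}\frac{\cY_0(q+i\epsilon)}{\cJ_0(q+i\epsilon)}
\simeq\frac{2\epsilon}{\pi q\,\cJ_0^2},
\ee
where the second follows from the Wronskian. The first changes sign, but it
vanishes with $\epsilon$. The second is the correct one and is positive. The
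limit is a sum of delta functions with the positive weights found in
\cite{sonetal}. There is no violation in this channel.

For general $J$ we must keep the whole tensor structure. Contract the two
operators with null vectors $e_1,e_2$, and put $s=q^2$,
$y=(e_1\cdot q)(e_2\cdot q)$ and $\xi=s\,e_1\cdot e_2/2y$. The Wightman function
in momentum space is
\be
W=\theta(q_0)\,y^J\sum_{j=0}^J\sigma_j(s)\,P_j(1-2\xi), \label{KL}
\ee
where $P_j$ is the Legendre polynomial. Indeed, in the rest frame with
$e_i=(1,\mathbf{n}_i)$ one has $1-2\xi=\mathbf{n}_1\cdot\mathbf{n}_2$, so the
$j$th term comes from states of spin $j$. The K\"all\'en--Lehmann representation
requires each $\sigma_j$ to be a non-negative tempered measure on $s\ge0$. We
call this \emph{positivity}, and assume it in deriving the bounds. A symmetric
traceless tensor creates massless states only of helicity zero \cite{weinberg}.
These contribute $y^J\delta(s)$ and are counted in $\sigma_0$.

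In the conformal theory, with a suitable normalization of $\cO$, the sum in
(\ref{KL}) is $s^\gamma\,{}_2F_1(-J,J+\gamma+1;\gamma+1;\xi)$ \cite{dobrev}. The
connection formula for Jacobi polynomials \cite{dlmf} then gives
$\sigma_j=w_js^\gamma$, with
\be
w_j=\frac{(2j+1)\,J!^2\,(J+\gamma+1)_j\,(\gamma)_{J-j}}
{(J+j+1)!\,(J-j)!\,(\gamma+1)_J}\ge0,\qquad \sum_jw_j=1. \label{wj}
\ee
Here $(a)_n=a(a+1)\cdots(a+n-1)$. Let $c_j=j(j+1)$, and for a polynomial $p(c)$
write $\langle p\rangle=\sum_jw_j\,p(c_j)$. We shall use the polynomials
\be
d(c)=c_J-c,\qquad B_h(c)=\prod_{i=0}^{h-1}(c-c_i).
\ee
Note that $B_h(c_j)\ge0$ for every spin $j$, and that
\be
P_j(1-2\xi)=\sum_h \frac{(-\xi)^h}{h!^2}\,B_h(c_j). \label{leg}
\ee
Comparing powers of $\xi$ with the hypergeometric series gives, for
$0\le h\le J$,
\be
\langle B_h\rangle=\frac{h!\,J!}{(J-h)!}\,\frac{(J+\gamma+1)_h}{(\gamma+1)_h}>0 .
\ee
Since $d\,B_h=(c_J-c_h)B_h-B_{h+1}$, it follows that
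\be
\langle d\,B_h\rangle=\delta_h\langle B_h\rangle,\qquad
\delta_h=\frac{\gamma J(J-h)}{\gamma+h+1}. \label{delta}
\ee

We now turn (C) into sum rules. By (\ref{KL}) and (\ref{leg}) the commutator in
momentum space is
\be
\mathrm{sgn}(q_0)\sum_{h=0}^J\frac{(-e_1\cdot e_2/2)^h\,y^{J-h}}{h!^2}\,\mu_h(s),
\qquad \mu_h=s^h\sum_jB_h(c_j)\,\sigma_j\ge0 . \label{comm}
\ee
Let $f(q^2)$ be entire in $q$, of exponential type below 2, and a Schwartz
function on the real axis. At fixed $\mathbf{q}$, the function
$q_0f(q_0^2-\mathbf{q}^2)$ has the same properties in $q_0$. By the Paley--Wiener
theorem its Fourier transform is supported in $|x^0|<2$. So the integral of
(\ref{comm}) against it takes the conformal value.

Choose $e_1,e_2$ complex, null and purely spatial, with $e_1\cdot e_2\ne0$. Then
$y$ does not depend on $q_0$, and $|q_0|dq_0=ds/2$. The terms of (\ref{comm})
have different degrees in $\mathbf{q}$, so each agrees separately with the
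conformal one:
\be
\int f\,d\mu_h=\langle B_h\rangle\int_0^\infty s^{\gamma+h}f\,ds,
\qquad 0\le h\le J. \label{sumh}
\ee
Conversely, (\ref{sumh}) implies (C). Testing against an odd band-limited
function $g(q_0)$ produces $f=g(E)/E$ with $E=\sqrt{s+\mathbf{q}^2}$, which is of
the stated class, and even $g$ give zero.

Equation (\ref{sumh}) extends to $f$ of type exactly 2 with
$s^{\gamma+h}f=O(q^{-3})$. To see this, take an even Schwartz function $\chi\ge0$
of type below 2, with $\chi\ge1$ on $[-1,1]$. Inserting $\chi(q-K)+\chi(q+K)$ in
(\ref{sumh}) shows that $\mu_h$ gives weight $O(K^{2\gamma+2h+1})$ to
$K\le q\le K+1$. Now apply (\ref{sumh}) to $f((1-a)^2q^2)\chi(aq)/\chi(0)$ and let
$a\to0^+$. Dominated convergence applies on both sides.

Finally, a polynomial of degree at most $n$ is a combination of $B_0,\dots,B_n$,
and $B_h(c_j)=0$ for $h>J$. Applying (\ref{sumh}) to $s^{n-h}f$ we arrive at
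\be
\boxed{\ \sum_{j=0}^Jp(c_j)\int s^nf\,d\sigma_j
=\langle p\rangle\int_0^\infty s^{\gamma+n}f\,ds\ } \label{sum}
\ee
whenever $\deg p\le n$, $f(q^2)$ is entire in $q$ of type at most 2, and
$s^{\gamma+n}f=O(q^{-3})$.

We also need the quadrature formula of Frappier and Olivier \cite{frappier}. Let
$x_{\alpha,n}$ be the positive zeros of $\cJ_\alpha$, with $x_\alpha=x_{\alpha,1}$
the first. If $\alpha\ge0$, $f(q^2)$ is entire in $q$ of type at most 2, and
$s^\alpha f=O(q^{-3})$, then
\be
\int_0^\infty s^\alpha f\,ds=\int f\,d\lambda_\alpha,\qquad
\lambda_\alpha=\sum_n\frac{4x_{\alpha,n}^{2\alpha}}{\cJ_{\alpha+1}(x_{\alpha,n})^2}
\,\delta(s-x_{\alpha,n}^2). \label{quad}
\ee
We write $u_\alpha(s)=q^{-\alpha}\cJ_\alpha(q)$.

Let us now take a wall of order $k$. Put $f=U^2$ in (\ref{sum}). By
(\ref{growth}) this is allowed if $n\le J-k-1$. The spin-$J$ term drops out,
because $\sigma_J$ is concentrated on the zeros of $U$. Thus
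\be
\sum_{j<J}p(c_j)\int s^nU^2\,d\sigma_j
=\langle p\rangle\int_0^\infty s^{\gamma+n}U^2\,ds . \label{drop}
\ee
The last integral is strictly positive. Positivity is therefore impossible if some
polynomial of degree at most $J-k-1$ has $p(c_j)\ge0$ for all $j<J$, and yet
$\langle p\rangle<0$. We give two such polynomials.

Suppose $k\le J-2$, and take $p=(d-2J)B_h$ with $h=J-k-2$. Since $d(c_{J-1})=2J$,
it is non-negative for $j<J$. From (\ref{delta}),
\be
\langle p\rangle=(\delta_h-2J)\langle B_h\rangle
=\frac{J\,[\,\tau k-2(J-1)\,]}{\gamma+h+1}\,\langle B_h\rangle .
\ee
Positivity thus requires $\tau k\ge2(J-1)$. If $k\ge J-1$ this inequality holds
trivially, since $\tau\ge2$.

For large $J$ a Chebyshev polynomial does better. Let $J\ge2$ and
$p=1-T_n(2c/c_{J-1}-1)$, so that $0\le p(c_j)\le2$ for $j<J$. At $j=J$ the
argument of $T_n$ is $(J+3)/(J-1)=\cosh\vartheta$, with
$\vartheta\ge2\tanh(\vartheta/2)=\sqrt{8/(J+1)}$. From (\ref{wj}),
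\be
w_J=\frac{(J+\gamma+1)_J}{(J+1)_J}\,\frac{J!}{(\gamma+1)_J}
\ge\prod_{i=1}^J\Big(1+\frac{\gamma}{i}\Big)^{-1}\ge(eJ)^{-\gamma}.
\ee
Hence $\langle p\rangle<2-\frac12e^{n\vartheta}(eJ)^{-\gamma}$. So
$\langle p\rangle$ is negative for $n=n_*$, where
\be
n_*=\Big\lceil\sqrt{(J+1)/8}\;\ln\!\big(4(eJ)^{\gamma}\big)\Big\rceil ,
\ee
and positivity requires $n_*>J-k-1$.

In the other direction, the wall
\be
(z^{-1}\partial_z)^k\psi=0\quad\mbox{at }z=z_m \label{ladder}
\ee
has $U=u_{\nu-k}$, by the Bessel recurrence. For $k=J-1$ its spin-$J$ states lie
at the zeros of $\cJ_{\gamma+1}$. They can be completed to the non-negative
densities
\be
\sigma_j=w_j\,\frac{\lambda_{\gamma+1}}{s}+\delta_{j0}\,A\,\delta(s),\qquad
A=\int_0^\infty s^\gamma\,\frac{u_{\gamma+1}(s)^2}{u_{\gamma+1}(0)^2}\,ds>0 .
\label{sol1}
\ee
These satisfy (\ref{sumh}) for $h\ge1$ directly by (\ref{quad}). For $h=0$, write
$f=f(0)\,u_{\gamma+1}^2/u_{\gamma+1}(0)^2+s\,g$ and apply (\ref{quad}) to $g$. So
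(\ref{sol1}) has property (C). We have proved the following.

\medskip\noindent{\bf Result 1.} \emph{Whatever conditions are imposed on the
other components, a wall of order $k$ for a field of spin $J\ge2$ and twist
$\tau$ is compatible with positivity only if}
\be
\tau k\ge2(J-1)\qquad\mbox{\emph{and}}\qquad k\ge J-n_* .
\ee
\emph{For every $\tau\ge2$ there is a wall of order $J-1$ whose spin-$J$ tower
belongs to a positive correlator with property (C). The least possible order is
therefore exactly $J-1$ at twist two, and $J-O(\sqrt J\ln J)$ at any fixed twist.}
\medskip

The Dirichlet wall thus fails for all $J\ge2$ and all $\tau$. At $J=\tau=2$ this
is the infinite-mass limit of the ghost found in \cite{chacko}. Every wall with
one derivative fails when $\tau<2J-2$, which includes the models of \cite{katz}
for $J=3,4,5,6$. Their spin-two model passes, with the radion as the massless
scalar in (\ref{sol1}).

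The orbital meson levels of \cite{brodsky} lie at the zeros of $\cJ_{L+1}$ and
are assigned to twist-two operators with $L$ derivatives. They were computed with
bulk fields of low spin, but they coincide with the Dirichlet tower for $J=L+1$.
For $L\ge1$ they therefore cannot be the spin-$J$ content of a positive
correlator with property (C).

For conserved currents the offending term can be displayed. Take the wall
(\ref{ladder}) with $0\le k\le J$, and let $\alpha=J-k$ and $Q^2=-q^2$. The
Euclidean solution is $\psi=z^J[K_J(Qz)+R\,I_J(Qz)]$, with
$R=-(-1)^kK_\alpha(Q)/I_\alpha(Q)$. The function $K_J$ contains
$(-1)^{J+1}I_J\ln Q$. A conserved traceless current has a single tensor
structure, so up to normalization and contact terms its correlator is
\be
y^JP_J(1-2\xi)\,G(Q^2),\qquad
G=-\ln Q^2-2(-1)^\alpha\frac{K_\alpha(Q)}{I_\alpha(Q)} .
\ee
For $\alpha=0$, $G$ is regular at the origin. For $\alpha\ge1$ its leading
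singularity there is $(-1)^{\alpha+1}\alpha!\,(\alpha-1)!\,(2/Q)^{2\alpha}$. At
$\alpha=1$ this is an ordinary massless scalar. For $\alpha\ge2$ the spectral
density contains $\delta^{(\alpha-1)}(s)$, which is not a positive distribution.

The Neumann wall at spin three, for example, has the dipole ghost $-32/Q^4$,
although all its massive residues are positive. Setting $e_1=e_2$ leaves $y^JG$,
so the ghost is not a contact term. Subtracting it by hand would add power
corrections at short distance, in conflict with (C).

One may hope to repair the model with a higher-order wall, or by smoothing the
geometry beyond $z_m$. We therefore drop (\ref{wall}) and assume only (C) and
positivity. Let $M_\ell$ be the lowest mass in the support of
$\sum_{j\ge\ell}\sigma_j$. Define
\be
\varphi_\alpha(s)=\frac{u_\alpha(s)}{x_\alpha^2-s},\qquad\mbox{so that}\qquad
\int_0^\infty s^{\alpha+1}\varphi_\alpha^2\,ds
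=x_\alpha^2\int_0^\infty s^\alpha\varphi_\alpha^2\,ds . \label{phi}
\ee
The identity follows from (\ref{quad}), because
$(x_\alpha^2-s)\varphi_\alpha^2$ vanishes at every node. This function is the
known extremizer of Logan's problem \cite{logan}. The link between Bessel zeros
and conformal correlators goes back to Migdal \cite{migdal}.

If $0\le M\le M_0$, the function $f=(M^2-s)\varphi_\gamma^2$ is non-positive on
the spectrum. Equation (\ref{sum}) with $p=1$ and $n=0$, together with
(\ref{phi}), gives $M\le x_\gamma$. By (\ref{quad}), the densities
\be
\sigma_j=w_j\lambda_\gamma \label{sol0}
\ee
satisfy all the sum rules and have $M_0=x_\gamma$.

To select high spins, fix $1\le\ell\le J$ and $0\le h\le J-1$. Put
$D=d(c_{\ell-1})=(J-\ell+1)(J+\ell)$ and $\alpha=\gamma+h+1$. For
$0\le M\le M_\ell$ consider
\be
F_j(s)=B_h(c_j)\,s^{h+1}\varphi_\alpha(s)^2
\Big[M^2\Big(1-\frac{d(c_j)}{D}\Big)-s\Big].
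\ee
For $j<\ell$ we have $d(c_j)\ge D$, and the bracket is at most $-s$. For
$j\ge\ell$ it is at most $M^2-s$. Hence $F_j\le0$ on the support of every
$\sigma_j$. The dependence on $c_j$ has degree at most $h+1$, so (\ref{sum})
applies with $n=h+1$. With (\ref{delta}) and (\ref{phi}) it gives
\be
0\ge\sum_j\int F_j\,d\sigma_j
=\langle B_h\rangle\Big[M^2\Big(1-\frac{\delta_h}{D}\Big)-x_\alpha^2\Big]
\int_0^\infty s^\alpha\varphi_\alpha^2\,ds .
\ee
Therefore
\be
M_\ell\le\frac{x_{\gamma+h+1}}{\sqrt{1-\delta_h/D}}
\qquad\mbox{whenever }\delta_h<D . \label{Ml}
\ee

Two cases of (\ref{Ml}) are of special interest. For $\gamma=0$, the choice $h=0$
and $\ell=J$ gives $M_J\le x_1$, and (\ref{sol1}) attains this. Moreover $w_j=0$
for $j<J$. Equation (\ref{sum}), with $n=J$ and $p$ supported on one such spin,
then confines that $\sigma_j$ to $s=0$. So if there is no massless scalar,
$M_J=M_0\le x_0$, and (\ref{sol0}) attains this.

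For general $\gamma$ take $\ell=\lfloor J/2\rfloor+1$, so that $D\ge3J^2/4$ and
$D\ge2J$. If $\gamma<J$, choose $h=\lfloor\gamma\rfloor$, which gives
$\delta_h\le J^2/2$. If $\gamma\ge J$, choose $h=J-1$, which gives
$\delta_h\le J$. In both cases $\delta_h/D\le2/3$ and $\alpha\le2\gamma+1$. The
zero $x_\alpha$ increases with $\alpha$, and
$x_\alpha^2<2(\alpha+1)(\alpha+3)$ \cite{watson}. Hence
$M_\ell^2\le3x_{2\gamma+1}^2<24\,\tau(\tau-1)$. We collect these bounds.

\medskip\noindent{\bf Result 2.} \emph{Let an operator of spin $J\ge1$ and twist
$\tau\ge2$ have a positive two-point function with property (C). Then:}
\begin{itemize}
\item[(a)] \emph{Its lightest state has $M_0\le x_{\tau-2}/z_m$. This is optimal
for every $J$ and $\tau$.}
\item[(b)] \emph{If $\tau=2$, its lightest spin-$J$ state has $M_J\le x_1/z_m$.
If it creates no massless scalar, then $M_J\le x_0/z_m$. Both bounds are optimal
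for every $J$.}
\item[(c)] \emph{It creates states of spin greater than $J/2$ whose threshold
obeys}
\be
M_{\lfloor J/2\rfloor+1}\le\frac{\sqrt3\,x_{2\tau-3}}{z_m}<\frac{5\tau}{z_m}.
\ee
\end{itemize}

In the hard-wall model $m_\rho=x_0/z_m$, and $x_1/x_0\simeq1.59$. By (b), any
positive version of the model with conserved currents predicts mesons of spin
$3,4,\dots$ at or below $1.24$~GeV. The lightest observed ones are the
$\omega_3(1670)$ and the $f_4(2050)$. Anomalous dimensions do not restore the
Regge trajectory at large spin. By (c), a family of operators with bounded twist
and unbounded spin puts arbitrarily high spins below a fixed mass. If the twist
grows as $\ln J$, as it does in gauge theories \cite{korchemsky}, that mass grows
at most as $\ln J$. A linear trajectory needs $\sqrt J$.

The origin of the problem can be read off from (\ref{sum}). The usual calculation
keeps only the transverse traceless mode. It has Bessel index $\Delta-2$, which
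pushes its mass up with $J$. The component of $\cO$ along a null direction
behaves instead like a scalar of dimension $\tau$, with index $\tau-2$. (The same
shifted indices occur in Metsaev's formulation of AdS fields \cite{metsaev}.)
That component must create light states. If a simple wall makes the spin-$J$ tower
heavy, the lower spins cannot make up the difference with positive weight.
Smoothing the geometry beyond $z_m$ does not affect Result 2. To escape it, the
spin-$J$ field must feel the departure from AdS at a depth that shrinks with $J$,
or at every $z>0$. The soft wall \cite{softwall} is of the last kind, and our
results do not apply to it.

To conclude, the vector spectral density of the hard-wall model is positive, but
the suspicion raised in \cite{mahajan} is justified at higher spin. Dirichlet
walls violate the K\"all\'en--Lehmann representation from spin two, and Neumann
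walls for conserved currents violate it from spin three. Positivity can be
restored with $J-1$ derivatives, but at bounded twist no modification confined to
$z\ge z_m$ restores it together with a rising leading trajectory. For $\tau>2$ we
have not found the exact minimal order at finite $J$, and our extremal solutions
are given as correlators and not through a boundary action. Half-integer spins
also remain to be treated.

\end{document}
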